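\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\kg}{\mathbf{k}_{\g}}

\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Curve shortening flow at conical points]
{Curve shortening flow at conical points via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roidos and Savas-Halilaj proved short time existence, uniqueness and regularity
for the curve shortening flow of curves that pass through conical points of a
Riemann surface. We give a short proof of their theorem and of their curvature
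estimate. In the Fermi coordinates of the singular metric, the flow is a
uniformly parabolic Dirichlet problem. It is solved with the Schauder estimate
for the heat equation on an interval, and uniqueness follows from the maximum
principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The curve shortening flow (CSF) of closed curves on smooth surfaces is well
understood through the work of Gage and Hamilton \cite{GH}, Grayson
\cite{Gr1,Gr2}, Gage \cite{Ga} and Angenent \cite{An}. Arcs with fixed
endpoints were considered by Huisken \cite{Hu} and by Allen, Layne and
Tsukahara \cite{ALT}.

Here we deal with a Riemann surface $\Sigma$ and a conformal metric $\g$ which
is smooth and positive definite outside a finite set of singular points. A
singular point $p$ is a {\em conformal conical point of order $\beta$} if, in a
complex chart centered at $p$,
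\[
\g=e^{2h}|z|^{2\beta}|dz|^2
\]
with $h$ smooth; see Troyanov \cite{Tr} for the geometry of such metrics. On
these surfaces, Ma \cite{Ma} studied the CSF of closed curves that start away
from the singular points, and Roidos and Savas-Halilaj \cite{RS} constructed
the flow of curves that pass through them. Our purpose is to give an elementary
proof of the main result of the latter work, \cite[Theorem A]{RS}.

\begin{mythm}\label{A}
Let $p_1,\dots,p_n$, $n\ge2$, be conformal conical points of $(\Sigma,\g)$,
repetitions allowed, of orders $\beta_1,\dots,\beta_n\in(-1,0)$. Let
$0=s_1<\dots<s_n=1$, put $I_j=[s_j,s_{j+1}]$, and let
$\gamma\colon[0,1]\to\Sigma$ be a continuous curve such that:
\begin{enumerate}
\item[\rm(c$_1$)] $\gamma(s_j)=p_j$ for every $j$, and no other parameter value
is mapped to a singular point.
\item[\rm(c$_2$)] The restriction of $\gamma$ to each $I_j$ is a $C^\infty$
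immersion.
\end{enumerate}
Then there are $T>0$ and a continuous map
$\varGamma\colon[0,1]\times[0,T]\to\Sigma$ with the following properties:
\begin{enumerate}[\rm(1)]
\item On each rectangle $I_j\times[0,T]$ the map $\varGamma$ is $C^1$ and
$\varGamma_s\ne0$. In the interior of the rectangle it is $C^\infty$.
\item $\varGamma(s_j,t)=p_j$ for all $j$ and $t$.
\item $\varGamma(\cdot,0)=\gamma$, and the normal velocity equals the geodesic
curvature vector,
\begin{equation}\label{csf}
\varGamma_t^\perp=\kg\quad\text{on }[0,1]\times(0,T),
\end{equation}
where at a singular point both sides are understood as limits.
\end{enumerate}
The solution is unique up to parametrization. That is, if
$\widetilde\varGamma$ satisfies {\rm(1)--(3)} on $[0,T']$, then
\begin{equation}\label{uniq}
\widetilde\varGamma(s,t)=\varGamma(\phi_t(s),t),\qquad 0\le t\le\min\{T,T'\},
\end{equation}
where $\phi_t(s)$ is continuous in $(s,t)$, $\phi_0$ is the identity, and
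$\phi_t$ restricts to an increasing $C^1$ diffeomorphism of each $I_j$.
\end{mythm}

\begin{remark}
Equation \eqref{csf} prescribes only the normal velocity, so the freedom in
\eqref{uniq} cannot be avoided. In \cite{RS} it is removed by writing the curves
as graphs over $\gamma$. The condition $\varGamma_s\neq0$ is implicit there,
since \eqref{csf} refers to the normal space at every point. We do not need the
assumption of \cite{RS} that $h$ is analytic.
\end{remark}

The same argument shows how fast the curvature decays at the singular points.

\begin{mythm}\label{B}
In the situation of Theorem \ref{A}, put $\beta_*=\max_j\beta_j$ and let
$\alpha\in(0,1)$ satisfy $\alpha\le-\beta_*/(1+\beta_*)$. Then there are
$T_\alpha\in(0,T]$ and $C>0$ such that
\[
|\kg(s,t)|_{\g}\le C|s-s_j|^{\alpha(1+\beta_j)}
\]
for all $t\in[0,T_\alpha]$, all $j$, and all $s$ near $s_j$.
\end{mythm}

\begin{remark}
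We add a few words on the two theorems and on the method.
\begin{enumerate}[\rm(1)]
\item Theorem \ref{B} contains \cite[Theorem B]{RS}. If $\beta_*\le-1/2$, every
$\alpha<1$ is allowed. If $\beta_*>-1/2$, the choice
$\alpha=-\beta_*/(1+\beta_*)$ gives the exponent of \cite{RS} without the loss
of an $\varepsilon$.
\smallskip
\item In \cite{RS} the height $w$ of the evolving curve is measured along the
euclidean normals of a chart, and the unknown near a conical point is $u=w/s$.
In a variable $x$ proportional to $s^{1+\beta}$, this leads to the cone operator
$\partial_x^2+2x^{-1}\partial_x$. The equation is then solved in
Mellin--Sobolev spaces, by means of $H^\infty$-calculus, $R$-sectoriality and
maximal $L^q$-regularity.
\smallskip
\item We measure the height $v$ along the normal {\em geodesics of $\g$}, and
take $v$ itself as the unknown. After a dilation, these geodesics solve an ODE
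that is regular at the conical point. This shows that the flow has the form
$v_t=Av_{xx}+B$, where $A=1$ initially and $B$ vanishes at the endpoints. The
only results on parabolic equations that we quote are the two linear textbook
theorems in Section \ref{sec3}.
\smallskip
\item The variable $x$ and the quotient of the height by the distance to the
endpoint are taken from \cite{RS}. The introduction of \cite{RS} also explains,
as a heuristic, how a special case on a flat cone reduces to the planar CSF by
unfolding. The graph representation is standard; see Huisken and Polden
\cite{HP} and, for fixed endpoints, \cite{ALT}. So is the contraction argument
in H\"older spaces; see for example Bronsard and Reitich \cite{BR}. The point of
the present paper is Lemma \ref{fermi}, which makes these classical methods
applicable.
\smallskip
\item The paper \cite{RS} also treats some initial curves of lower regularity,
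as well as enclosed areas and long time behavior. We do not discuss these topics.
\end{enumerate}
\end{remark}

In Section \ref{sec2} we describe Fermi coordinates near a conical point and
derive the equation for the height. Section \ref{sec3} collects the linear
theory. Existence and regularity are proved in Section \ref{sec4} and uniqueness
in Section \ref{sec5}. Section \ref{sec6} completes the proofs of the two
theorems.

\section{Fermi coordinates on surfaces with conical points}\label{sec2}

The arcs $\gamma|_{I_j}$ evolve independently of each other. Until the end of
Section \ref{sec5} we therefore assume that $n=2$, so that
$\gamma\colon[0,1]\to\Sigma$ is a smooth immersion which meets singular points
exactly at its two ends. We carry out local computations at $s=0$, in a chart
where $\g=e^{2h}|z|^{2\beta}|dz|^2$, and we put
\[
a=1+\beta\in(0,1).
\]
The corresponding statements at $s=1$ follow by reversing the direction of
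$\gamma$.

\subsection{The normal geodesics of an arc}
Let $x=x(s)$ be the $\g$-length of $\gamma|_{[0,s]}$, and let $L=x(1)$. Near
$s=0$ the function $\gamma(s)/s$ is smooth and has no zeros. Hence
$|\gamma'|_{\g}=s^\beta m(s)$ with $m$ smooth and positive, and
\[
x(s)=s^a\int_0^1\tau^\beta m(\tau s)\,d\tau .
\]
Thus $L<\infty$, and $x^{1/a}$ is a smooth function of $s$ with positive
derivative at $0$. Composing $\gamma$ with a smooth diffeomorphism of $[0,1]$
affects neither theorem, so we may assume that
\[
x=s^a\quad\text{near }s=0,
\]
and likewise at the other end.

Fix a smooth function $d$ on $[0,L]$ which is positive on $(0,L)$ and equals
$\min\{x,L-x\}$ near the endpoints. With the unit normal
$\nu=i\gamma'/|\gamma'|_{\g}$ and the exponential map of $\g$, define
\[
F(x,y)=\exp_{\gamma(s)}\big(y\,\nu(s)\big),\qquad u=\frac{y}{d(x)} .
\]
We use both $(x,y)$ and $(s,u)$ as coordinates, and a partial derivative always
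refers to the pair to which its variable belongs. Near $s=0$,
\begin{equation}\label{chain}
x\,\partial_x=a^{-1}s\,\partial_s-u\,\partial_u,\qquad x\,\partial_y=\partial_u .
\end{equation}

\begin{lemma}\label{fermi}
There is $\delta>0$ such that $F$ immerses $\{0<x<L,\ |u|\le\delta\}$ into the
regular part of $\Sigma$, and
\[
F^*\g=J^2dx^2+dy^2,\qquad J>0,\qquad J(x,0)=1 .
\]
Moreover, near $s=0$,
\begin{equation}\label{WE}
F=s\,W(s,u),\qquad J=1+s\,E(s,u),
\end{equation}
where $W$ and $E$ are smooth up to and including $s=0$, the functions $W$ and
$W_u$ have no zeros, and $W(0,u)=\gamma'(0)(1+iu)^{1/a}$.
\end{lemma}

\begin{proof}
Wherever $F$ is defined, $|F_y|_{\g}=1$ and $F_x\perp F_y$ by the Gauss lemma.
Hence
\begin{equation}\label{gauss}
F_x=-iJF_y
\end{equation}
for a smooth real function $J$ with $J(x,0)=1$, and $F^*\g=J^2dx^2+dy^2$.

In the chart, the geodesic equation is $z''+(\beta/z+2h_z)(z')^2=0$, where
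$h_z=\partial h/\partial z$. For small $s>0$, the curve $u\mapsto F(x,ux)$ is the
geodesic that starts at $\gamma(s)$ with velocity
$x\nu=ix\gamma'(s)/x'(s)=is\gamma'(s)/a$. It therefore equals $sW(s,u)$, where
\[
W_{uu}+\Big(\frac{\beta}{W}+2s\,h_z(sW)\Big)W_u^2=0,\qquad
W(s,0)=\frac{\gamma(s)}{s},\qquad W_u(s,0)=\frac{i\gamma'(s)}{a}.
\]
This initial value problem depends smoothly on $s$, up to and including $s=0$.
For $s=0$ the equation says that $(W^a)_{uu}=0$, and the solution is
$\gamma'(0)(1+iu)^{1/a}$. By smooth dependence on parameters, $W$ exists and is
smooth on $[0,s_0]\times[-1,1]$ for some $s_0>0$, with $W\ne0$ and $W_u\ne0$.

From \eqref{chain} and \eqref{gauss} we get
\[
J=\frac{iF_x}{F_y}=\frac{i\,(W+sW_s)}{a\,W_u}-iu .
\]
So $J$ is smooth in $(s,u)$ up to $s=0$. There $iW/(aW_u)=1+iu$, which gives
$J=1$. This proves \eqref{WE}.

On the remaining compact part of $\gamma$, the map $F$ is defined and avoids the
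singular points for small $|u|$. Finally, $J$ is continuous in $(s,u)$ for
$0\le s\le1$ and equals $1$ for $u=0$. Hence $J>0$ for $|u|\le\delta$ if $\delta$
is small.
\end{proof}

\subsection{The equation for the height}
Consider a family of graphs $c(x,t)=(x,v(x,t))$ with $|v|\le\delta d$. The
Christoffel symbols of $J^2dx^2+dy^2$ give
\[
\nabla_{c_x}c_x=\frac{J_x+2v_xJ_y}{J}\,\partial_x+(v_{xx}-JJ_y)\,\partial_y,
\qquad |c_x|^2=J^2+v_x^2 .
\]
The curves $F\circ c$ satisfy \eqref{csf} for $0<x<L$ if and only if the vector
$v_t\,\partial_y-|c_x|^{-2}\nabla_{c_x}c_x$ is tangent to the graph, that is, is
annihilated by $dy-v_x\,dx$. This is the equation
\begin{equation}\label{pde}
v_t=A(x,v/d,v_x)\,v_{xx}+B(x,v/d,v_x),
\end{equation}
where
\[
A(x,u,q)=\frac1{J^2+q^2},\qquad
B(x,u,q)=-\frac{J^2J_y+qJ_x+2q^2J_y}{J\,(J^2+q^2)},
\]
and $J,J_x,J_y$ are evaluated at $(x,u\,d(x))$. For a solution, $\kg$ is the
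normal part of $v_t\,\partial_y$, so
\begin{equation}\label{kv}
|\kg|_{\g}\le|v_t| .
\end{equation}

From now on we fix $\alpha\in(0,1)$ such that $\alpha\le-\beta/(1+\beta)$ holds
at both ends of $\gamma$.

\begin{lemma}\label{coef}
The functions $A$ and $B$ are smooth for $0<x<L$ and extend continuously to
$[0,L]\times[-\delta,\delta]\times\R$. On this set:
\begin{enumerate}[\rm(a)]
\item $A>0$, $A(x,0,0)=1$, and $B=0$ for $x\in\{0,L\}$.
\item $A$, $B$ and all their derivatives with respect to $(u,q)$ are
$\alpha$-H\"older continuous on compact subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the ends need attention. By \eqref{chain} and \eqref{WE},
\[
J_x=\frac sx\Big(\frac{E+sE_s}{a}-uE_u\Big),\qquad J_y=\frac sx\,E_u .
\]
Thus $A$ is a positive smooth function of $(s,u,q)$ up to $s=0$, and $B$ is
$s/x$ times a smooth function of $(s,u,q)$. Both $s=x^{1/a}$ and
$s/x=x^{-\beta/(1+\beta)}$ are $\alpha$-H\"older functions of $x$ that vanish at
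$x=0$.
\end{proof}

\section{Tools from linear parabolic theory}\label{sec3}

Let $0<T\le1$ and $Q_T=[0,L]\times[0,T]$. The space $C^{\alpha,\alpha/2}(Q_T)$
has the norm
\[
\|f\|_\alpha=\sup|f|
+\sup\frac{|f(x,t)-f(x',t')|}{|x-x'|^\alpha+|t-t'|^{\alpha/2}},
\]
which satisfies $\|f_1f_2\|_\alpha\le\|f_1\|_\alpha\|f_2\|_\alpha$. The usual
norm of $C^{2+\alpha,1+\alpha/2}(Q_T)$ is
\[
\|v\|_{2+\alpha}=\|v\|_\alpha+\|v_x\|_\alpha+\|v_{xx}\|_\alpha+\|v_t\|_\alpha
+\sup\frac{|v_x(x,t)-v_x(x,t')|}{|t-t'|^{(1+\alpha)/2}} .
\]
Let $X_T$ be the closed subspace of functions that vanish for $t=0$ and for
$x\in\{0,L\}$. In this section and the next, constants denoted by $C$ do not
depend on $T$.

\begin{theorem}[Schauder estimate]\label{schauder}
There is a constant $K$, independent of $T\le1$, with the following property.
For each $f\in C^{\alpha,\alpha/2}(Q_T)$ with $f(0,0)=f(L,0)=0$, the equation
$v_t-v_{xx}=f$ has a unique solution $v=Sf$ in $X_T$, and
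$\|Sf\|_{2+\alpha}\le K\|f\|_\alpha$.
\end{theorem}

For $T=1$ this is \cite[Chapter IV, Theorem 5.2]{LSU}, applied to the heat
equation. For $T<1$ one first extends $f$ to $Q_1$ by $f(x,\min\{t,T\})$, which
does not change its norm. The next result is \cite[Chapter 3, Theorem 10]{Fr}.

\begin{theorem}[Interior regularity]\label{interior}
Let $v$ be a classical solution of $v_t=bv_{xx}+f$ in an open rectangle, with
$b>0$. If $\partial_x^kb$ and $\partial_x^kf$ are locally of class
$C^{\alpha,\alpha/2}$ for $0\le k\le m$, then so are $\partial_x^kv$ for
$k\le m+2$ and $\partial_t\partial_x^kv$ for $k\le m$.
\end{theorem}

The following estimate shows that $v/d$, like $v_x$, is a term of lower order.

\begin{lemma}\label{small}
Every $v\in X_T$ satisfies
$\|v/d\|_\alpha+\|v_x\|_\alpha\le CT^{\alpha/2}\|v\|_{2+\alpha}$.
\end{lemma}

\begin{proof}
Both $v_x$ and $v_{xx}$ vanish for $t=0$. The inequalities
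\[
|v_{xx}|\le T^{\alpha/2}\|v\|_{2+\alpha},\qquad
|v_x(x,t)-v_x(x,t')|\le T^{1/2}|t-t'|^{\alpha/2}\|v\|_{2+\alpha}
\]
therefore hold, and they give the bound for $v_x$. Since
$v/x=\int_0^1v_x(\tau x,t)\,d\tau$, we have $\|v/x\|_\alpha\le\|v_x\|_\alpha$,
and the same is true for $v/(L-x)$. Finally,
\[
\frac vd=\frac{x(L-x)}{L\,d}\Big(\frac vx+\frac v{L-x}\Big),
\]
and the first factor is smooth on $[0,L]$.
\end{proof}

\section{Existence and regularity for short time}\label{sec4}

For a function $G(x,u,q)$ we abbreviate $G[v]=G(x,v/d,v_x)$.

\begin{theorem}\label{exist}
For some $T>0$, equation \eqref{pde} has a solution $v\in X_T$ which satisfies
$|v|\le\delta d/2$ and is smooth in the interior of $Q_T$.
\end{theorem}

\begin{proof}
We write \eqref{pde} as
\[
v_t-v_{xx}=N(v),\qquad N(v)=(A[v]-1)\,v_{xx}+B[v].
\]
The number $M=K\|B[0]\|_\alpha+1$ does not depend on $T$, because $B[0]$ is a
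function of $x$ alone. Let $\mathcal B$ be the closed ball of radius $M$ about
$0$ in $X_T$. By Lemma \ref{small}, for small $T$ all $v\in\mathcal B$ satisfy
\begin{equation}\label{half}
\|v/d\|_\alpha+\|v_x\|_\alpha\le\delta/2 .
\end{equation}
By Lemma \ref{coef}, the functions $A,B$ and their first derivatives in $(u,q)$
are $\alpha$-H\"older in $x$ and Lipschitz in $(u,q)$ on
$[0,L]\times[-\delta,\delta]^2$. Hence $\|G[v]\|_\alpha\le C$ for each of these
functions $G$ and all $v\in\mathcal B$. In particular
$N(v)\in C^{\alpha,\alpha/2}(Q_T)$. At the corners $(0,0)$ and $(L,0)$ both
$v_{xx}$ and $B[v]$ vanish, so $SN(v)\in X_T$ is defined by Theorem
\ref{schauder}.

For $v,w\in\mathcal B$ and $v^\tau=w+\tau(v-w)$ we have
\[
A[v]-A[w]=\frac{v-w}{d}\int_0^1A_u[v^\tau]\,d\tau
+(v-w)_x\int_0^1A_q[v^\tau]\,d\tau ,
\]
and the same identity holds for $B$. Lemma \ref{small} gives
\[
\|A[v]-A[w]\|_\alpha+\|B[v]-B[w]\|_\alpha\le CT^{\alpha/2}\|v-w\|_{2+\alpha}.
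\]
Since $A[0]=1$,
\[
N(v)-N(w)=(A[v]-A[0])(v-w)_{xx}+(A[v]-A[w])\,w_{xx}+B[v]-B[w].
\]
Consequently, if $T$ is small enough,
\[
\|SN(v)-SN(w)\|_{2+\alpha}\le CKM\,T^{\alpha/2}\|v-w\|_{2+\alpha}
\le\frac1{2M}\|v-w\|_{2+\alpha}.
\]
As $\|SN(0)\|_{2+\alpha}\le M-1$, the map $SN$ is a contraction of $\mathcal B$
into itself. Its fixed point $v$ solves \eqref{pde}, and $|v|\le\delta d/2$ by
\eqref{half}.

Suppose that the $x$-derivatives of $v$ up to order $m+1$ are locally of class
$C^{\alpha,\alpha/2}$ in the interior of $Q_T$, as is the case for $m=1$. Then
Theorem \ref{interior}, with $b=A[v]$ and $f=B[v]$, gives the same up to order
$m+2$. So all $\partial_x^kv$ and $\partial_t\partial_x^kv$ exist and are
continuous. The higher time derivatives are obtained by differentiating
\eqref{pde}.
\end{proof}

We now go back to the surface and to the parameter $s$.

\begin{corollary}\label{flow}
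The map $\varGamma(s,t)=F\big(x(s),v(x(s),t)\big)$ extends to
$[0,1]\times[0,T]$ and has the properties {\rm(1)--(3)} of Theorem \ref{A}. Near
$s=0$ it satisfies $|\kg|_{\g}\le Cs^{\alpha(1+\beta)}$, and likewise near $s=1$.
\end{corollary}

\begin{proof}
For $0<s<1$ everything follows from Lemma \ref{fermi} and Theorem \ref{exist}.
Near $s=0$ we have $\varGamma=sW(s,u)$, where $u=v/x$ is continuous up to $s=0$
and equals $v_x$ there. So $\varGamma$ extends continuously by
$\varGamma(0,t)=\gamma(0)$. Since $su_s=a(v_x-u)$,
\[
\varGamma_s=W+sW_s+a(v_x-u)W_u,\qquad \varGamma_t=s^{-\beta}\,v_t\,W_u .
\]
Both expressions are continuous up to $s=0$. Hence $\varGamma$ is $C^1$ there,
with $\varGamma_s(0,t)=W(0,v_x(0,t))\ne0$ and $\varGamma_t(0,t)=0$.

Finally, $v_t(0,t)=0$ and \eqref{kv} give
\[
|\kg|_{\g}\le|v_t|\le\|v_t\|_\alpha\,x^\alpha\le Ms^{\alpha(1+\beta)} .
\]
Because $\beta<0$, the norm of $\g$ dominates the euclidean norm near $z=0$.
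Thus both sides of \eqref{csf} tend to zero as $s\to0$, in either norm.
\end{proof}

\section{The maximum principle and uniqueness}\label{sec5}

Throughout this section $v$ and $\varGamma$ are the solutions of Section
\ref{sec4}.

\subsection{Uniqueness for graphs}
In the next lemma, nothing is assumed about the second derivatives of
$\tilde v$ at the endpoints.

\begin{lemma}\label{comp}
Let $0\le t_0<t_1\le T$. Suppose that $\tilde v$ is continuous on
$[0,L]\times[t_0,t_1]$ with $|\tilde v|\le\delta d$, and that in the interior it
is a smooth solution of \eqref{pde} with $\tilde v_x$ bounded. If $\tilde v=v$
at time $t_0$, then $\tilde v=v$ on the whole rectangle.
\end{lemma}

\begin{proof}
Put $w=\tilde v-v$ and $b=A[\tilde v]$. By Lemma \ref{coef}, $b\ge c$ for a
constant $c>0$. Since $v_{xx}$ is bounded, the same lemma gives
\begin{equation}\label{lin}
|w_t-bw_{xx}|=\big|(A[\tilde v]-A[v])v_{xx}+B[\tilde v]-B[v]\big|
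\le C\big(|w_x|+|w|/d\big).
\end{equation}
The function $\psi=\sqrt{x(L-x)}$ satisfies
\[
\frac{\psi''}{\psi}=-\frac{L^2}{4\psi^4},\qquad
\frac{|\psi'|}{\psi}+\frac1d\le\frac{C}{\psi^2}.
\]
Let $\lambda>0$. As $|w|\le2\delta d$, the function $e^{-\lambda t}w/\psi$
extends continuously by zero to $x\in\{0,L\}$, and it vanishes for $t=t_0$.
Suppose that it has a positive maximum on $[0,L]\times[t_0,t']$ for some
$t'<t_1$. At the maximum point,
\[
w>0,\qquad w_t\ge\lambda w,\qquad w_x=w\psi'/\psi,\qquad w_{xx}\le w\psi''/\psi .
\]
Inserting this in \eqref{lin} and dividing by $w$, we find
\[
\lambda\le-\frac{cL^2}{4\psi^4}+\frac{C'}{\psi^2}\le\frac{(C')^2}{cL^2},
\]
with $C'$ independent of $\lambda$. This is false for large $\lambda$. Hence
$w\le0$, and the same argument applies to $-w$.
\end{proof}

\subsection{Uniqueness for curves}
It remains to show that every solution is a graph.

\begin{theorem}\label{unique}
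Every map $\widetilde\varGamma$ with the properties {\rm(1)--(3)} of Theorem
\ref{A} on $[0,T']$ satisfies \eqref{uniq}.
\end{theorem}

\begin{proof}
We denote the curve parameter of $\widetilde\varGamma$ by $\sigma$. Fix a smooth
Riemannian metric on $\Sigma$. Let $\ell_t,\tilde\ell_t\colon[0,1]\to[0,1]$ be
the corresponding arc length functions of $\varGamma(\cdot,t)$ and
$\widetilde\varGamma(\cdot,t)$, divided by the total lengths. The $C^1$
diffeomorphisms $\phi_t=\ell_t^{-1}\circ\tilde\ell_t$ depend continuously on $t$,
and $\phi_0$ is the identity. The set of times at which \eqref{uniq} holds is
closed and contains $0$. It contains every $t$ for which
$\widetilde\varGamma(\cdot,t)$ is some increasing reparametrization of
$\varGamma(\cdot,t)$. So it suffices to show that if \eqref{uniq} holds at a time
$t_0<\min\{T,T'\}$, then it holds on some interval $[t_0,t_1]$ with $t_1>t_0$.

\smallskip
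{\em Step 1: Lifting to Fermi coordinates.}
Let $\widehat\Sigma$ be the surface with boundary obtained by replacing each
endpoint of $\gamma$ with the circle $r=0$ of polar coordinates $z=re^{i\theta}$.
Near $s=0$, the map $P(s,u)=F(x,u\,d(x))$ has polar coordinates
$(s|W|,\arg W)$. By Lemma \ref{fermi} these are smooth up to $s=0$, where their
Jacobian determinant is $|W|/(a(1+u^2))\ne0$. Thus
\[
P\colon[0,1]\times(-\delta,\delta)\to\widehat\Sigma
\]
is a local diffeomorphism of surfaces with boundary.

Similarly, near $\sigma=0$ we have $\widetilde\varGamma=\sigma V$, where
$V=\int_0^1\widetilde\varGamma_\sigma(\tau\sigma,t)\,d\tau$ is continuous and
has no zeros. At time $t_0$ the curve meets singular points only at its ends, so
the same is true for $t$ near $t_0$. For these times $\widetilde\varGamma$ is a
continuous map into $\widehat\Sigma$, with polar coordinates
$(\sigma|V|,\arg V)$ near $\sigma=0$.

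At time $t_0$ we have $\widetilde\varGamma=P(s,u)$ with $s=\phi_{t_0}(\sigma)$
and $u=v/d\in[-\delta/2,\delta/2]$. Using finitely many local inverses of $P$
along this compact curve, we extend $(s,u)$ to a continuous map on some
rectangle $[0,1]\times[t_0,t_1]$, in such a way that
\[
\widetilde\varGamma(\sigma,t)=P\big(s(\sigma,t),u(\sigma,t)\big),\qquad|u|<\delta .
\]
Since $P$ preserves boundary points and interior points, $s(0,t)=0$, $s(1,t)=1$,
and $0<s<1$ otherwise.

\smallskip
{\em Step 2: The lift is a graph.}
Let $(x,y)$ be the Fermi coordinates of $(s,u)$. For $0<\sigma<1$ they are as
regular as $\widetilde\varGamma$, and \eqref{gauss} gives
\[
Jx_\sigma+iy_\sigma=i\,\widetilde\varGamma_\sigma/F_y .
\]
The argument $\vartheta$ of this complex number extends continuously to
$[0,1]\times[t_0,t_1]$. Indeed, $\widetilde\varGamma_\sigma$ is continuous and
nonzero, and near $\sigma=0$ the vector $F_y$ is a positive multiple of
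$W_u(s,u)\ne0$. At time $t_0$ the function
$\cos\vartheta=J/\sqrt{J^2+v_x^2}$ has a positive lower bound. After decreasing
$t_1$, it has one on the whole rectangle. Then $x_\sigma>0$, and
$y_\sigma/x_\sigma=J\tan\vartheta$ is bounded.

It follows that $(\sigma,t)\mapsto(x,t)$ is a homeomorphism onto
$[0,L]\times[t_0,t_1]$ and a smooth diffeomorphism of the interiors. So
$y=\tilde v(x,t)$, where $\tilde v$ is continuous, is smooth in the interior, has
bounded $\tilde v_x$, and satisfies $|\tilde v|\le\delta d$. Equation
\eqref{csf} is invariant under reparametrization, hence $\tilde v$ solves
\eqref{pde}. By Lemma \ref{comp}, $\tilde v=v$. This means that
$\widetilde\varGamma(\sigma,t)=\varGamma(s(\sigma,t),t)$ for $t\in[t_0,t_1]$,
with $s(\cdot,t)$ increasing, as required.
\end{proof}

\section{Proofs of the main results}\label{sec6}

\noindent{\bf Proof of Theorem \ref{A}:}
Apply Corollary \ref{flow} to each arc $\gamma|_{I_j}$, with any admissible
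$\alpha$, and let $T$ be the least of the $n-1$ existence times. The flows of
adjacent arcs stay at their common endpoint, so together they form a continuous
map with the properties (1)--(3). Theorem \ref{unique}, applied to each arc,
gives \eqref{uniq}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{B}:}
The function $-\beta/(1+\beta)$ is decreasing in $\beta$, so the given $\alpha$
is admissible for every arc. By Lemma \ref{comp}, the height functions that
Theorem \ref{exist} produces for this $\alpha$ coincide with those of
$\varGamma$ on a common interval $[0,T_\alpha]$. The estimate is then the last
assertion of Corollary \ref{flow}.\qed

\end{document}
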